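\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large Phase Separation in the Copper Oxide Chain\\ at Arbitrary Hybridization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}
The infinite copper-oxide chain is analysed at large but finite nearest-neighbour repulsion, $V$, with no restriction on the hybridization, $t$. We prove that, above a finite value of $V$, no homogeneous ground state has a hole density $1/2<n<1$, provided that $U_d>2\Delta+U_p$ or $U_d<\mu_c$. Here $\mu_c$ is fixed by a zero of a Bessel function. Apart from the borderline $U_d=\mu_c$, this condition is also necessary. The dense phase has exactly $n=1$. The dilute phase has exactly $n=1/2$ if $\min(U_d,2\Delta+U_p)>\mu_c$, and a lower density if the inequality is reversed. As a special case, the one-band extended Hubbard chain phase separates at finite $V$ for all $0\le U<4t$. No excitation gap is assumed.

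\bigskip\bigskip

On a small cluster it is hard to tell a superconductor from a mixture of two phases, since both can show a large compressibility. The copper-oxide chain is a standard example. Exact diagonalizations indicate that the copper-oxygen repulsion, $V$, drives phase separation, with dominant pairing correlations nearby \cite{sudbo,sano,vbg}. Vermeulen, Barford and Gagliano \cite{vbg} obtained the boundary from a Maxwell construction on 12 sites, and Sandvik and Sudb\o\ \cite{sandvik} reached 32 unit cells by quantum Monte Carlo. In the related one-band model, larger lattices moved the boundary considerably \cite{clay}. The analytical picture rests on strong coupling arguments \cite{sano,sandvik,barford}, in which Sano and \=Ono noted the role of the inequality $U_d>2\Delta$, and on the solution of the one-band model at $V=\infty$ by Penc and Mila \cite{penc}. These do not decide the question at finite $V$, because an arbitrarily weak perturbation can bend a straight portion of the energy curve. The rigorous results known to us for related models require one species to be immobile or nearly so \cite{flu}, or the hopping to be small compared with the temperature \cite{fru}. In this letter we prove phase separation in the ground state at finite $V$, and find for which parameters it occurs. We first bound the energy of an interface from below. We then show that a homogeneous state would contain interfaces which can be located for less energy than they store.

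We take even sites $x$ to be copper and odd sites to be oxygen. In terms of hole operators,
\begin{equation}
H=-t\sum_{x\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+h.c.)
+\sum_x(\Delta_xn_x+U_xn_{x\uparrow}n_{x\downarrow})+V\sum_xn_xn_{x+1},
\label{H}
\end{equation}
where $(\Delta_x,U_x)$ is $(0,U_d)$ on copper and $(\Delta,U_p)$ on oxygen, $t>0$ and $U_d,U_p\ge0$. This differs from the Hamiltonian of \cite{vbg} only by a constant and a multiple of the hole number, $N$. By interchanging the sublattices we may assume that $\Delta\ge0$, and that $U_d\le U_p$ if $\Delta=0$.

Let $e(n)$ be the ground state energy per site of the infinite chain with $n$ holes per site. It is a convex function. By a ground state at chemical potential $\mu$ we mean a state, invariant under translation by a unit cell, which minimizes $\langle H-\mu N\rangle$ per site. The minimum is $-P$, where $P=\max_n[\mu n-e(n)]$ is the pressure. A ground state is {\it homogeneous} if it is not a mixture of other invariant states. We use two standard facts \cite{bru}: every ground state is a mixture of homogeneous ones with the same $\mu$, and in a homogeneous state the density of a long block converges in probability to $n$.

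Two energies govern the phase diagram. The first is $u=\min(U_d,2\Delta+U_p)$, the least energy of a doubly occupied site. The second, $\mu_c$, is the largest root of
\begin{equation}
J_{\mu_c/\Delta-1}(4t/\Delta)=0
\label{bessel}
\end{equation}
for $\Delta>0$, and equals $4t$ for $\Delta=0$. Our results are the following.

\medskip\noindent
(A) {\it Suppose that
\begin{equation}
U_d>2\Delta+U_p\qquad\mbox{or}\qquad U_d<\mu_c .
\label{crit}
\end{equation}
Then there is a finite $V_0$ such that, for $V\ge V_0$, no homogeneous ground state has $1/2<n<1$. The Maxwell construction gives a coexistence interval $[n_1,1]$ with $n_1\le1/2$.}

\medskip\noindent
(B) {\it Under the same condition, and for all sufficiently large $V$, $n_1=1/2$ if $u>\mu_c$, while $n_1<1/2$ if $u<\mu_c$. For $\Delta=0$,}
\begin{equation}
\lim_{V\to\infty}n_1=\frac{\theta}{\pi+\theta},\qquad\theta=\arccos\left(-\frac{u}{4t}\right).
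\label{n1}
\end{equation}

\noindent
(C) {\it If $\mu_c<U_d\le2\Delta+U_p$, then for every sufficiently large $V$ there is a homogeneous ground state with $1/2<n<1$.}

\medskip
We shall see that $\mu_c<4t$ when $\Delta>0$. The parameters of \cite{vbg}, namely $U_d=9t$, $\Delta=2t$ and $U_p=0$ or $t$, therefore give coexisting densities of exactly $1/2$ and $1$. The one-band model is the case $\Delta=0$, $U_d=U_p=U$. There (\ref{crit}) reads $U<4t$, the condition found at $V=\infty$ in \cite{penc}.

\bigskip
We begin with some inequalities for open segments. A bond will be called a {\it contact} if both its ends are occupied, and {\it empty} if neither is. A doubly occupied site will be called a doublon. For a segment $S$ of $|S|$ sites, with open-ended Hamiltonian $H_S$,
\begin{equation}
K_S\equiv H_S-\mu N_S+P(|S|+1)\ge0 .
\label{K}
\end{equation}
This is a version of the usual corridor argument \cite{ruelle}. Tile the chain alternately with the lowest state of $H_S-\mu N_S$ and its mirror image, leaving one empty site between neighbours. Reflection in a site preserves the sublattices, and the empty sites contribute neither hopping nor repulsion. The resulting value of $\langle H-\mu N\rangle$ per site cannot be less than $-P$, which is (\ref{K}). A segment with no sites has $K_S=P\ge0$.

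If a site of $S$ is certainly empty, $\langle K_S\rangle$ is exactly the sum of $\langle K\rangle$ for the segments on either side of it. We refer to this as cutting at that site. We may instead split $S$ at an arbitrary set of bonds, $B$. The hopping on one bond has norm $2t$, so (\ref{K}) applied to the pieces gives
\begin{equation}
K_S\ge\sum_{(x,x+1)\in B}(Vn_xn_{x+1}-P-2t).
\label{contacts}
\end{equation}
For a single site holding one or two holes, (\ref{K}) states that
\begin{equation}
\alpha_x\equiv\Delta_x-\mu+2P\ge0,\qquad
\beta_x\equiv2\Delta_x+U_x-2\mu+2P\ge0 .
\label{ab}
\end{equation}

Next consider {\it fluid} states, meaning those with neither contacts nor doublons. Their energy is independent of $V$, and we denote its minimum per site by $e_F(n)$, for $n\le1/2$. Take a segment which begins and ends on copper, and append an empty site on the right. As in the $V=\infty$ solution \cite{penc}, a configuration is a word in the two letters `$10$' and `$0$'. A hop exchanges unlike neighbouring letters and preserves the order of the spins. The number of letters `$0$' is $m=|S|+1-2N$, which is even.

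A hole is on oxygen precisely when an odd number of letters `$0$' precede it. Group these letters into consecutive pairs, so that a pair enclosing $r$ holes has potential energy $\Delta r$. Removing the ends of the segment and the exclusion between different pairs can only lower the energy. An isolated pair has its lowest energy, $E$, at zero total momentum, where
\[
E\psi_r=\Delta r\,\psi_r-2t(\psi_{r-1}+\psi_{r+1}),\qquad r\ge0,\quad\psi_{-1}=0 .
\]
For $\Delta>0$ the normalizable solution is $\psi_r=J_{r-E/\Delta}(4t/\Delta)$. Hence $E=-\mu_c$, and $\mu_c<4t$ because the kinetic energy exceeds $-4t$. For $\Delta=0$ the spectrum begins at $-4t$. In a fluid state, therefore,
\begin{equation}
\langle H_S\rangle\ge-\mu_c\,m/2 ,
\label{fluid}
\end{equation}
and for $m=2$ the bound is approached as the segment grows. It follows that $e_F(n)\ge\mu_c(n-\frac12)$, with $e_F(\frac12)=0$. Tiling the chain with long $m=2$ segments shows that the slope of $e_F$ at $n=\frac12$ is $\mu_c$. Tiling it with an arbitrary segment shows that (\ref{fluid}) holds whatever the end sites. Note that $m$ is also the number of empty bonds, if the two sites flanking $S$ are included and counted as empty.

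\bigskip
We now assume (\ref{crit}) and bound the energy of an interface. Fix $0<\eta\le\frac12$ and restrict the chemical potential to $\mu\le\mu_1\equiv u+5t$. The letter $C$ will denote constants which depend only on $t$, $\Delta$, $U_d$, $U_p$ and $\eta$. Since the interactions are repulsive, $P\le C$. If there is a ground state at $\mu$ with $n\ge\eta$, then also
\begin{equation}
P\ge\delta,\qquad\max(\alpha_x,\beta_x)\ge\delta\quad\mbox{on both sublattices},
\label{delta}
\end{equation}
with $\delta>0$ independent of $V$ and $\mu$.

To prove the first inequality, let $\epsilon_0$ be the bottom of the non-interacting band. The Pauli principle gives $e(n)/n\ge\epsilon_0+\delta_1$ for $n\ge\eta$, with $\delta_1>0$. Since $P\ge0$, we have $\mu\ge\epsilon_0+\delta_1$. One hole on a sufficiently long fixed segment has energy below $\epsilon_0+\delta_1/2$, so (\ref{K}) gives $P(|S|+1)\ge\delta_1/2$.

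For the second inequality, suppose first that $U_d>2\Delta+U_p$. Then $\Delta>0$ by our convention, and (\ref{ab}) gives $\alpha_{\rm O}\ge\Delta$ and $\beta_{\rm Cu}\ge U_d-2\Delta-U_p$. Suppose instead that $U_d<\mu_c$. Choose a fixed segment of $2L-1$ sites with an $m=2$ fluid state of energy $-\mu'$, where $\mu'>U_d$. For this state (\ref{K}) reads $L\alpha_{\rm Cu}+\mu-\mu'\ge0$. Adding $\beta_{\rm Cu}=\alpha_{\rm Cu}+U_d-\mu\ge0$ gives
\[
\alpha_{\rm O}\ge\alpha_{\rm Cu}\ge\frac{\mu'-U_d}{L+1},
\]
which completes the proof of (\ref{delta}).

Consider a segment $S$ whose last site, $y$, has $\alpha_y\ge\delta$. Let $\kappa$ be the least value of $\langle K_S\rangle$ among states in which $y$ is neither a doublon nor part of a contact. We claim that $\kappa$ has a positive lower bound independent of $S$, $V$ and $\mu$. Take a normalized minimizer $\psi$ with a definite hole number, and write $\psi=\psi_0+\psi_1$ according to the value of $n_y$. Put $q=\|\psi_0\|^2$ and $\kappa_i=\langle\psi_i|K_S|\psi_i\rangle$. Cutting $\psi_0$ at $y$ and $\psi_1$ at $y-1$ gives $\kappa_0\ge Pq$ and $\kappa_1\ge\alpha_y(1-q)$. The two components are linked by the hop of a single hole, so
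\[
|\kappa-\kappa_0-\kappa_1|\le2t\sqrt{q(1-q)} .
\]
Thus either $\kappa\ge\delta/2$, or $q(1-q)\ge(\delta/4t)^2$.

In the second case, join $\psi$ to its mirror image $\bar\psi$ through an empty site at $y+1$. The state $\Psi=\psi\otimes|0\rangle\otimes\bar\psi$ has $\langle K\rangle=2\kappa$ on the doubled segment. Let $\Phi$ be obtained from $\psi_1\otimes|0\rangle\otimes\bar\psi_0$ by moving the hole from $y$ to $y+1$. This hole is isolated before and after the move, so
\[
\langle\Phi|K|\Phi\rangle\le q\kappa_1+(1-q)\kappa_0+\Delta\le\kappa+t+\Delta .
\]
Only the hop from $y$ to $y+1$ connects $\Psi$ to $\Phi$, because the hop from $y+2$ leaves the wrong number of holes in $S$. Hence $|\langle\Phi|K|\Psi\rangle|=tq(1-q)$. Since $K\ge0$, the Schwarz inequality gives
\[
t^2q^2(1-q)^2\le2\kappa(\kappa+t+\Delta),
\]
and the claim follows.

Define an {\it interface} to be a doublon at $z$, with both neighbours empty, such that one of the sites $y=z\pm2$ is neither a doublon nor part of a contact. Suppose that a state of a segment $\Lambda$ has $I$ interfaces with definite orientations, at definite and well separated interior positions. Cut at both neighbours of each of these doublons. The sites $y$ and $z$ lie on the same sublattice. By (\ref{delta}), either the doublon contributes $\beta_z\ge\delta$, or the claim applies to the piece ending at $y$. No piece has more than two ends, and all pieces obey (\ref{K}). Therefore
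\begin{equation}
\langle K_\Lambda\rangle\ge\gamma I ,
\label{interface}
\end{equation}
with $\gamma>0$ independent of $\Lambda$, $V$ and $\mu$.

\bigskip
To use (\ref{interface}) we must locate the interfaces. At finite $V$ doublons are created and destroyed everywhere, so measuring all of them costs an energy proportional to the length searched, whereas the interfaces may be arbitrarily sparse. We need a measurement whose cost is independent of that length.

Let $s=(s_j)$ be a sequence of signs, equal to $-$ far to the left and to $+$ far to the right. We say that it has a {\it rise} at $j-\frac12$ if $(s_{j-1},s_j)=(-,+)$, and a {\it fall} there if $(s_{j-1},s_j)=(+,-)$. The rises, $a$, and falls, $b$, interlace, so that
\[
F(\zeta)=\frac{\prod_b(\zeta-b)}{\prod_a(\zeta-a)}=\sum_a\frac{A_a}{\zeta-a},\qquad A_a>0 .
\]
The residues $A_a$ are Kerov's transition probabilities for interlacing sequences \cite{kerov}. For an integer $R\ge10$ and real $\xi$ we define
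\begin{equation}
\chi_\xi(s)=|F(\xi+iR)|\left(\int|F(\xi'+iR)|^2d\xi'\right)^{-1/2}.
\label{chi}
\end{equation}
The probability density $\chi_\xi^2$ has two properties which hold for every $s$.

First, $\xi$ lies within $R$ of a rise with probability at least $1/24$. To see this, put
\[
g(\xi)=-{\rm Im}\,F(\xi+iR)=\sum_a\frac{A_aR}{(\xi-a)^2+R^2}.
\]
Closing the contour in the upper half plane gives $\int F(\xi+iR)^2d\xi=0$. Hence
\[
\int|F(\xi+iR)|^2d\xi=2\int g^2d\xi
=\sum_{a,a'}\frac{4\pi RA_aA_{a'}}{(a-a')^2+4R^2}\le4\pi\sum_aA_a\,g(a).
\]
For $|\xi-a|\le R$ we have $g(\xi)\ge g(a)/3$. The part of the integral within $R$ of the rises is therefore at least
\[
\sum_a\int_{a-R}^{a+R}\frac{A_aR\,g(\xi)}{(\xi-a)^2+R^2}\,d\xi\ge\frac{\pi}{6}\sum_aA_a\,g(a),
\]
and the ratio of the two bounds is $1/24$.

Second, $\chi$ is insensitive to local changes of $s$. Reversing $s_j$ multiplies $F$ by $[(\zeta-j-\frac12)/(\zeta-j+\frac12)]^{\pm1}$, which differs from $1$ by at most $2/|\zeta-j|$ when ${\rm Im}\,\zeta=R$. If $s'$ agrees with $s$ except possibly at $j$ and $j+1$, it follows that, in the norm of $L^2(d\xi)$,
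\begin{equation}
\|\chi(s)-\chi(s')\|^2\le C\int\frac{\chi_\xi(s)^2\,d\xi}{(\xi-j)^2+R^2}.
\label{sens}
\end{equation}
The sum of the right-hand side over {\it all} $j$ is at most $C/R$.

\bigskip
We can now exclude homogeneous states. Call a unit cell {\it full} if it holds at least two holes, and let $f$ be the probability of this. We shall prove that, once $V$ exceeds a value depending on $\eta$, no homogeneous ground state with $\mu\le\mu_1$ falls under any of the four cases in the left-hand column below.
\[
\begin{array}{ll|l}
&\mbox{Case}&\mbox{Condition for }s_j=-\\ \hline
\mbox{(a)}&n<1,\ f\ge\eta&\mbox{cell $j$ full and }h_j-2j\ge(2n-2)j_0\\
\mbox{(b)}&n>\frac12,\ f\le1-\eta&\mbox{cell $j$ not full and }h_j-j\le(2n-1)j_0\\
\mbox{(c)}&n>1&h_j-2j\le(2n-2)j_0\\
\mbox{(d)}&n<\frac12,\ \mu\ge\mu_c+\eta&h_j-j\ge(2n-1)j_0
\end{array}
\]

Suppose that such a state exists, and let $\rho$ be its density matrix on a segment $\Lambda$ of $(2M+1)\ell$ cells. By translation invariance, $\langle H_\Lambda-\mu N_\Lambda\rangle$ equals $-P|\Lambda|$ minus the energy of one bond. That energy is at least $-2t$, so ${\rm Tr}\,\rho K_\Lambda\le P+2t\le C$.

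Mark out $M$ blocks of $\ell$ cells, separated from each other and from the ends by $\ell$ cells. Let $h_j$ be the number of holes in the first $j$ cells of $\Lambda$. In a block with midpoint $j_0$, define signs $s_j$ by the right-hand column, and extend them by $-$ to the left of the block and $+$ to the right. Any rise between two cells of the block has a simple meaning. In cases (a) and (b) exactly one of the two cells is full. In case (c) the second cell holds at least three holes, and so contains a contact. In case (d) the second cell is empty.

For fixed $M$ and $\ell\to\infty$, homogeneity gives $h_j=2nj+o(\ell)$ in probability at the ends of every block. The inequality on $h_j$ then holds at the first cell of the block and fails at the last. We take $\ell\gg R$ so large that each block begins with $-$ and ends with $+$ with probability at least $\eta/2$. When this happens, all of its rises lie between cells of the block.

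Now measure a position $\xi_k$ for each block $k$. That is, replace $\rho$ by the ensemble $X_\xi\rho X_\xi\,d^M\xi$, where the diagonal operator $X_\xi$ is the product of the $M$ factors (\ref{chi}). With probability at least $\eta/48$, $\xi_k$ is within $R$ of a rise between two cells of block $k$.

The cost follows from the lattice form of the IMS localization formula \cite{ims}. Diagonal terms are unchanged on average. A hopping term between occupation patterns $\nu$ and $\nu'$ is multiplied by $1-\frac12\|X(\nu)-X(\nu')\|^2$. Its expectation is at most $2t\sqrt{p_\nu p_{\nu'}}\le t(p_\nu+p_{\nu'})$ in modulus, where $p_\nu$ is the probability of $\nu$. The mean energy therefore increases by at most
\[
t\sum_\nu p_\nu\sum_{\nu'}\|X(\nu)-X(\nu')\|^2 ,
\]
where $\nu'$ runs over the patterns one hop away from $\nu$. A hop inside a cell changes no sign, and a hop between cells $j$ and $j+1$ can change only $s_j$ and $s_{j+1}$. By (\ref{sens}), the ensemble has
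\begin{equation}
\langle K_\Lambda\rangle\le C+CM/R ,
\label{cost1}
\end{equation}
however long the blocks are.

Let window $k$ consist of the cells within $2R$ of $\xi_k$, together with the bonds which touch them. If $\xi_k$ is further than $R$ from its block, we discard the window. Let $p_k$ be the probability that window $k$ contains a contact. Applying (\ref{contacts}) to the bonds of the windows for each $\xi$, and then using (\ref{cost1}), gives
\begin{equation}
\sum_kp_k\le CMR/V .
\label{pk}
\end{equation}
In case (c) every $p_k\ge\eta/48$, so this case is impossible at large $V$.

In the other cases we make a second measurement, which records all the doublons and contacts in the windows. A hop which changes the record of window $k$ starts or ends in a pattern with a contact in that window. There are at most $CR$ bonds on which such a hop can occur, and by the Schwarz inequality each contributes at most $C\sqrt{p_k}$ to the change in mean energy. By (\ref{pk}), the total cost is at most $CMR^{3/2}V^{-1/2}$.

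In cases (a) and (b), a window with no contacts which contains adjacent cells, exactly one of them full, has an interface that can be read from the record. We select one interface in each such window. Then (\ref{interface}), (\ref{cost1}) and (\ref{pk}) give
\begin{equation}
\gamma\left(\frac{\eta}{48}-\frac{CR}{V}\right)\le\frac{C}{M}+\frac{C}{R}+\frac{CR^{3/2}}{V^{1/2}} .
\label{final}
\end{equation}
Here $M$ is arbitrary. The inequality is false if first $R$ and then $V$ are chosen large enough, and these choices do not depend on the state.

Case (d) needs a third measurement, made in each window without contacts. Choose sites $x_\pm$ lying $d_\pm$ sites beyond the cells within $R+1$ of $\xi_k$, one on each side. The integers $d_\pm\in[0,R]$ are drawn independently, with ${\rm Prob}(d_\pm\ge i)=e^{-i/\sqrt R}$ for $0\le i\le R$. Measure $n_{x_\pm}$, and cut at $x_\pm$ if it is empty and at its outer neighbour otherwise. Cut also at the neighbours of every doublon in between. By (\ref{fluid}) and $2P\ge\mu$, a fluid piece has $\langle K_S\rangle\ge(\mu-\mu_c)m/2$. The pieces in this window therefore contribute at least $\eta m_k/2$, where $m_k$ counts the empty bonds between $x_-$ and $x_+$.

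This measurement affects only the hopping next to $x_\pm$. In the absence of contacts the only hop is $0100\leftrightarrow0010$, and both patterns contain an empty bond. The cost is thus at most $C$ times the expected number of empty bonds within two sites of $x_\pm$. By the choice of $d_\pm$, this is at most $C(\langle m_k\rangle/\sqrt R+e^{-\sqrt R})$. For large $R$ the first term is less than $\eta\langle m_k\rangle/4$. An empty cell near $\xi_k$ makes $m_k\ge1$, so we obtain (\ref{final}) again, with $\eta/4$ in place of $\gamma$. All four cases are now excluded.

\bigskip
To deduce (A), take $\eta=\frac12$. A homogeneous state with $\frac12<n<1$ falls under (a) or (b). For $\mu\le\mu_1$, therefore, every homogeneous ground state has $n\le\frac12$ or $n=1$. Now (\ref{ab}) gives $P\ge\mu-u/2$, while $e(n)\ge-2t$ gives $P\le\mu n+2t$. Hence $\mu(1-n)\le u/2+2t$, which forces $n>\frac12$, and so $n=1$, at $\mu=\mu_1$. The density cannot decrease with $\mu$, so $n\ge1$ for all larger $\mu$. This proves the first statement of (A).

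A ground state of density $\frac12<n<1$ is consequently a mixture of homogeneous states of density $1$ and of densities at most $\frac12$, all with the same $\mu\le\mu_1$. The line $\mu n-P$ touches $e(n)$ at all of these densities, which gives the Maxwell construction. The variance of the density in such a mixture is at least $(n-\frac12)(1-n)$. The charge correlation function thus has a $\delta$-function at zero wavevector, the thermodynamic counterpart of the long-wavelength peak used as a signature in \cite{vbg}.

For (B), let $V\to\infty$ along a sequence on which the coexistence values of $\mu$ and $P$, and homogeneous states of densities $n_1$ and $1$, converge. The limiting states have no contacts, since $V\langle n_xn_{x+1}\rangle$ is bounded. At $n=1$ doublons and empty sites must then alternate, so $e(1)\to u/2$. Since $e(\frac12)\le0$, the coexistence value $\mu=2[e(1)-e(\frac12)]$ is at least $u$ in the limit. If $u>\mu_c$, case (d) shows that $n_1=\frac12$ exactly for large $V$.

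Case (a), in which $\eta$ is arbitrary, shows that $f\to0$ in the dilute phase. Its limit is therefore a fluid state, with energy at least $e_F(n_1)$. As $e\le e_F$ for every $V$, the limiting line $\mu n-P$ passes through $(1,u/2)$, lies below $e_F$ and touches it at $n_1$. If it touched at $n=\frac12$ its slope would be $u$. For $u<\mu_c$ this is impossible, because $e_F$ has slope $\mu_c$ there, and so $n_1<\frac12$. For $\Delta=0$ the letters move as free spinless fermions, and $e_F=-(2t/\pi)(1-n)\sin\theta$ with $\theta=\pi n/(1-n)$. The chord to $(1,u/2)$ has slope $u(\pi+\theta)/2\pi+(2t/\pi)\sin\theta$, and maximizing this gives (\ref{n1}).

\bigskip
It remains to prove (C). Let $\mu_c<U_d\le2\Delta+U_p$. It suffices to show that $e(n)$ is not linear on $[\frac12,1]$, which we do by bounding it to order $1/V$ at three densities.

A state without contacts can be cut at the neighbours of its doublons, after measuring their positions at no cost. Each doublon has energy at least $U_d$, and the other pieces obey (\ref{fluid}). Its energy per site is thus at least $U_d(n-\frac12)+\frac12(U_d-\mu_c)w$, where $w$ is the fraction of empty bonds.

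Now take a ground state with $n=\frac12$ or $1$, in which a fraction $v$ of the bonds are contacts. Split the hopping into the moves $0100\leftrightarrow0010$ and a remainder, $T_1$. Those moves commute with a measurement of the contacts. If we make this measurement and then empty both ends of every contact, their energy, the on-site energy, $n$ and $w$ all change by $O(v)$. Hence, per site,
\begin{equation}
0\ge e(n)-U_d(n-\tfrac12)\ge\tfrac12(U_d-\mu_c)w+\langle T_1\rangle+V\langle n_xn_{x+1}\rangle-Cv ,
\label{lower}
\end{equation}
where the first inequality comes from placing all the holes on copper. Every hop in $T_1$ starts or ends with a contact, so $|\langle T_1\rangle|\le C\sqrt v$. It follows that $v$ and $w$ vanish as $V\to\infty$. Locally the state then approaches the perfect pattern $\ldots1010\ldots$ at $n=\frac12$, or $\ldots2020\ldots$ at $n=1$.

Classify the hops in $T_1$ by the patterns, before and after, on the eight sites centred on the bond. By the Schwarz inequality, those which involve no perfect pattern contribute at most $o(1)\sqrt v+Cv$ in modulus. From a perfect pattern, of probability $p$, the hop leads to a single pattern, of probability $p'$. At $n=\frac12$ this contains $001101$ or its mirror image, with contact energy $W=V$ and amplitude $\tau=t$. At $n=1$ it contains $01120$ or its mirror image, with $W=3V$ and $\tau=\sqrt2\,t$. For $0<\lambda<1$ such a hop contributes at least
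\[
-2\tau\sqrt{pp'}\ge-\frac{\tau^2p}{\lambda W}-\lambda Wp' .
\]
Different occurrences of these patterns share no contact, so the terms $\lambda Wp'$ add up to at most $\lambda V\langle n_xn_{x+1}\rangle$. The remaining repulsion, at least $(1-\lambda)Vv$, absorbs $o(1)\sqrt v+Cv$ up to an error $o(1/V)$. Letting $\lambda\to1$, we obtain from (\ref{lower})
\begin{equation}
e(\tfrac12)\ge-\frac{t^2}{V}-o(1/V),\qquad
e(1)\ge\frac{U_d}{2}-\frac{2t^2}{3V}-o(1/V).
\label{ends}
\end{equation}

For an upper bound at $n=\frac34$, take a segment of $12$ copper sites with the $11$ oxygen sites between them empty. Put an up-spin hole on every copper site, and superpose all $2^{12}$ arrangements of down-spin holes on copper with equal amplitudes. With the operators ordered first by spin and then by position, every hopping matrix element is $-t$. Add the first-order correction in $t/V$ to this trial state.

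In units of $t^2/V$, an oxygen site contributes $-2$, $-\frac32$ or $-\frac43$ when none, one or both of its neighbours are doublons. These cases have probabilities $\frac14$, $\frac12$ and $\frac14$. The transfer of a down-spin hole across the site has amplitude $-\frac12$ and contributes a further $-\frac14$, making $-\frac{11}{6}$ in all. Tiling the chain with this segment, treated as a mixture over hole numbers, gives
\[
e(\tfrac34)\le\frac{U_d}{4}-\frac{121}{144}\,\frac{t^2}{V}+O(V^{-2}).
\]
By (\ref{ends}), the mean of $e(\frac12)$ and $e(1)$ is at least $U_d/4-\frac{120}{144}\,t^2/V-o(1/V)$. The energy is therefore not linear, and (C) follows.

\bigskip
In conclusion, a sufficiently large finite $V$ separates the copper-oxide chain at every density between $n=1/2$ and $n=1$ whenever (\ref{crit}) holds, and fails to do so for $\mu_c<U_d\le2\Delta+U_p$. The result holds for every hybridization. It includes the regime $u<\mu_c$, in which the coexistence region extends below $n=1/2$ and the undoped insulator is itself unstable. Under (\ref{crit}), any homogeneous superconducting phase with $1/2<n<1$ is confined to a bounded range of $V$. We have not evaluated $V_0$, and our estimates would place it far above the thresholds of $2t$ to $3t$ found numerically \cite{vbg,sandvik}. The true position of the boundary, the superconducting correlations below it, and the borderline $U_d=\mu_c\le2\Delta+U_p$ are not determined here.

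\end{document}
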